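\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GG}{G}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MainA}{Theorem \ref{thm:four}}
\newtheorem*{MainB}{Theorem \ref{thm:sharp}}
\newtheorem*{MainC}{Theorem \ref{thm:three}}
\newtheorem*{MainD}{Theorem \ref{thm:ore}}
\newtheorem*{MainE}{Theorem \ref{thm:distortion}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal widths for homeomorphism groups of ordinals]{Optimal conjugacy and commutator widths for homeomorphism groups of ordinals}
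\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constants for normal generation and uniform perfectness in homeomorphism groups of compact ordinals, with no restriction on the limit capacity.

For every infinite compact ordinal of Cantor--Bendixson degree one, we classify the normal generators of the homeomorphism group and prove that each homeomorphism is a product of four conjugates of any one of them. Four is optimal for every such ordinal, but three conjugates suffice if the square of the normal generator is again a normal generator. Each homeomorphism is also a single commutator, and the group is strongly distorted.

In higher degree, the theorems on four conjugates and on commutators hold in the group of pure homeomorphisms with zero flux. We use them to compute the abelianizations of the pure and full homeomorphism groups.
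\end{abstract}

\maketitle

\section{Introduction}

With its order topology, an infinite compact ordinal is homeomorphic to \(\omega^\beta\cdot d+1\) for a unique ordinal \(\beta\geq1\), its \emph{limit capacity}, and a unique \(d\in\bn=\{1,2,\dots\}\), its \emph{Cantor--Bendixson degree}. We write \(\HH(\beta,d)\) for its homeomorphism group. The first example, \(\HH(1,1)\), is the symmetric group \(\Sym(\bn)\), and we ask which of the sharp theorems about \(\Sym(\bn)\) hold throughout the family.

We need some notation. The \emph{level} of a point is the largest \(\gamma\) such that the point lies in the \(\gamma\)-th Cantor--Bendixson derivative. There are \(d\) points of level \(\beta\), and \(\PH(\beta,d)\) is the subgroup fixing all of them. If \(\beta=\alpha+1\), the \emph{flux} of an element of \(\PH(\beta,d)\) records the net number of points of level \(\alpha\) that it carries away from each of these \(d\) points; see Section~\ref{sec:flux}. We let \(\GG(\beta,d)\) be the kernel of the flux when \(\beta\) is a successor, and all of \(\PH(\beta,d)\) when \(\beta\) is a limit. In degree one the three groups coincide:
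\[
\GG(\beta,1)=\PH(\beta,1)=\HH(\beta,1)\cong\Homeo(\omega^\beta).
\]

An element \(h\) of a group is a \emph{normal generator} if its conjugates generate the group. The \emph{\(h\)-width} is the least \(k\) such that each element is a product of at most \(k\) conjugates of \(h^{\pm1}\). Bhat, Chen, Mamun, Verbanac, Vergo, and Vlamis \cite[Theorem~3.12]{BCMVVV} classified the normal generators of \(\HH(\alpha+1,1)\), which they denote by \(\HH_{\alpha,1}\), and bounded the \(h\)-width by twelve. They asked for the optimal constant, noting Bertram's bound of four for \(\Sym(\bn)\) \cite{Bertram}. Our main theorem shows that Bertram's bound holds for every infinite compact ordinal, and that inverses are not needed.

\begin{MainA}[Normal generators]
Let \(\beta\geq1\) and \(d\in\bn\). For \(h\in\GG(\beta,d)\), the following are equivalent:
\begin{enumerate}[(i)]
\item \(h\) normally generates \(\GG(\beta,d)\).
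\item Every element of \(\GG(\beta,d)\) is a product of four conjugates of \(h\).
\item For each \(\gamma<\beta\), every neighborhood of a point of level \(\beta\) contains infinitely many points of level \(\gamma\) that are moved by \(h\).
\end{enumerate}
\end{MainA}

For \(d>1\), the normal generators were known when \(\beta=1\) \cite[Theorem~4.9]{BCMVVV}, by a proof whose bound on the width grows with \(d\). The constant four cannot be lowered for any \(\beta\) or \(d\).

\begin{MainB}[Sharpness]
Each group \(\GG(\beta,d)\) has a normal generator \(h\) for which the \(h\)-width is exactly four. If \(\beta\geq2\), every normal generator of order two has this property.
\end{MainB}

Droste \cite{Droste} proved that in \(\Sym(\bn)\) three conjugates of a normal generator suffice unless it is an involution without fixed points. By Theorem~\ref{thm:sharp}, there are more exceptions once \(\beta\geq2\). In degree one, however, every exception has order two modulo the maximal normal subgroup.

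\begin{MainC}[Three conjugates]
Let \(\beta\geq 1\), and let \(h\) be a normal generator of \(\HH(\beta,1)\). Every normal generator is a product of three conjugates of \(h\). If \(h^2\) is a normal generator, then every element of \(\HH(\beta,1)\) is a product of three conjugates of \(h\).
\end{MainC}

We do not compute the width of every individual element. In particular, for \(\beta\geq2\) we leave open which normal generators \(h\) require four conjugates when \(h^2\) is neither trivial nor a normal generator.

We turn to commutators \([a,b]=aba^{-1}b^{-1}\). The commutator width was bounded by three for \(\HH(\alpha+1,1)\) and by four for \(\GG(1,d)\) in \cite[Theorems~3.8 and~4.7]{BCMVVV}. That paper asks whether Ore's theorem \cite{Ore}, that every element of \(\Sym(\bn)\) is a commutator, extends to \(\HH(\alpha+1,1)\). It does.

\begin{MainD}
For all \(\beta\geq1\) and \(d\in\bn\), every element of \(\GG(\beta,d)\) is a commutator of two elements of \(\GG(\beta,d)\).
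\end{MainD}

Strong distortion (see Section~\ref{sec:distortion}) was established for \(\HH(\alpha+1,1)\) in \cite[Theorem~3.14]{BCMVVV}, where even the weaker property of strong boundedness was left open for countable limit \(\beta\). Here too the successor hypothesis can be removed.

\begin{MainE}
For every \(\beta\geq1\), the group \(\HH(\beta,1)\) is strongly distorted.
\end{MainE}

Finally, Theorem~\ref{thm:abelianization} gives the abelianizations of \(\PH(\beta,d)\) and \(\HH(\beta,d)\), and the least size of a normal generating set for each, for all \(\beta\geq1\) and \(d\geq2\). This answers the question in \cite{BCMVVV} of what happens beyond \(\beta=1\).

Our results correct two statements in \cite{BCMVVV}. First, its introduction remarks that every countable group is a quotient of \(\Homeo(\omega_1)\). As \(\omega^{\omega_1}=\omega_1\), Theorem~\ref{thm:ore} shows that this group is perfect. Second, for \(d\geq3\) the group \(\HH(1,d)\) has abelianization \(\bz/2\bz\), rather than \((\bz/2\bz)^2\), and it has a normal generator; see Remark~\ref{rem:correction}.

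\subsection*{Connections to permutation groups and manifolds}

The constants twelve and three in \cite{BCMVVV} come from splitting a homeomorphism into three factors of smaller support. We avoid this splitting. Instead, we show that every element is a product of two conjugates of a suitable \emph{translation}, and that this translation is a product of two conjugates of the given normal generator.

For \(\Sym(\bn)\), it is classical to pass through permutations with infinite cycles in this way; see \cite{Bertram,DrosteGobel}. Those arguments use cycle decompositions, which do not determine the conjugacy class of a homeomorphism, so we work with a back-and-forth construction on compact open sets. The factorization into two translations adapts an idea of Tsuboi \cite{Tsuboi} for spheres, which Bhat and Vlamis \cite{BhatVlamis} applied to annuli and Euclidean spaces: if \(t\) moves points fast enough relative to \(f\), then \(ft\) is conjugate to \(t\). Theorem~\ref{thm:three} rests on a topological version of the correspondence between products of permutations and planar graphs, which Moran \cite{MoranPlanar} used for infinite symmetric groups. For recent work on the coarse geometry of these groups, see \cite{DHL}.

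\section{Large subsets of ordinals}

We use the following standard facts; see \cite[Section~2]{BCMVVV} for background. Levels can be computed in any open subspace. Each neighborhood of a point of level \(\gamma\) contains infinitely many points of every lower level, and it contains a compact open neighborhood whose other points all have lower level. A closed subset of an ordinal is homeomorphic to its order type, and a finite disjoint union of compact ordinals is homeomorphic to their sum. Lastly, a nonempty compact ordinal is determined up to homeomorphism by its \emph{type} \((\gamma,n)\), where \(\gamma\) is the highest level of a point and \(n\in\bn\) is the number of points of that level.

\subsection{Large sets}

Fix \(\beta\geq1\) and \(d\in\bn\), and drop them from the notation for the groups. We identify \(\omega^\beta\cdot d+1\) with \(\{1,\dots,d\}\times[0,\omega^\beta]\). The sets \(Y_j=\{j\}\times[0,\omega^\beta)\) are the \emph{blocks}, and \(Y\) is their union. By restriction, \(\PH\) is the group of homeomorphisms \(g\) of \(Y\) such that each symmetric difference \(gY_j\triangle Y_j\) is compact.

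A \emph{tile} is a space that is empty or homeomorphic to a compact ordinal of type \((\gamma,n)\) with \(\gamma<\beta\). Compact open subsets of \(Y\) are tiles, as are finite disjoint unions of tiles. A \emph{copy} of a tile is a compact open set homeomorphic to it. We write \(A\cong B\) for homeomorphic spaces.

\begin{Def}
An open set \(O\subset Y\) is \emph{large in \(Y_j\)} if, for every \(\gamma<\beta\), the set \(O\cap Y_j\) contains infinitely many points of level \(\gamma\). It is \emph{large} if it is large in every block. An element of \(\PH\) is large (in \(Y_j\)) if the open set of points that it moves is large (in \(Y_j\)).
\end{Def}

Since \(O\) is open, it is equivalent to ask for infinitely many points of level at least \(\gamma\). Hence, if a union of two open sets is large in \(Y_j\), then so is one of the two. A compact subset of \(Y\) lies in a tile, so for some \(\gamma<\beta\) it has only finitely many points of level at least \(\gamma\). Largeness in \(Y_j\) is therefore preserved by deleting a compact set, and by applying an element of \(\PH\). It follows that
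\[
N_j=\{g\in\GG: g\text{ is not large in }Y_j\}
\]
is a normal subgroup of \(\GG\), and that condition (iii) of Theorem~\ref{thm:four} says exactly that \(h\) is large.

\begin{Lem}\label{lem:large}
If \(A\subset Y\) is clopen and large in \(Y_j\), and \(A\ssm Y_j\) is compact, then \(A\cong\omega^\beta\).
\end{Lem}

\begin{proof}
The set \(A\cap Y_j\) is homeomorphic to its order type \(\tau\leq\omega^\beta\). If \(\tau<\omega^\beta\), then \(\tau\) is open in the tile \([0,\tau]\), contradicting largeness. The set \(A\ssm Y_j\) is empty or homeomorphic to a successor ordinal \(\delta<\omega^\beta\), and \(\delta+\omega^\beta=\omega^\beta\).
\end{proof}

\begin{Lem}\label{lem:room}
Let \(K\) be a tile, and let \(C\subset Y\) be compact. Each \(Y_j\ssm C\) contains a copy \(V\) of \(K\). If \(g\in\PH\) is large, we may require that \(V\cap gV=\varnothing\). If \(g^2\) is large, we may require that \(V\), \(gV\), and \(g^2V\) be pairwise disjoint.
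\end{Lem}

\begin{proof}
We may assume that \(K\) is nonempty, of type \((\gamma,n)\). Let \(m=0,1,2\) in the three cases, respectively. There are infinitely many points \(x\in Y_j\ssm C\) of level \(\gamma\) for which \(x,\dots,g^mx\) are distinct. Choose \(n\) of them, one at a time, so that all the points \(g^ix_k\), with \(0\leq i\leq m\) and \(1\leq k\leq n\), are distinct. Let \(V\) be a union of sufficiently small compact open neighborhoods of the \(x_k\).
\end{proof}

\subsection{Flux}\label{sec:flux}

Following \cite{DHL}, a \emph{dividing partition} is a partition \(P=(P_1,\dots,P_d)\) of \(Y\) into clopen sets such that each \(P_j\triangle Y_j\) is compact. By Lemma~\ref{lem:large}, \(\PH\) acts transitively on dividing partitions.

Suppose that \(\beta=\alpha+1\). For clopen sets \(A,B\) with \(A\triangle B\) compact, let \([A:B]\) be the number of points of level \(\alpha\) in \(A\ssm B\) minus the number in \(B\ssm A\). This is invariant under homeomorphisms, and \([A:B]+[B:C]=[A:C]\). Thus
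\[
\chi_j(g)=[gA:A]
\]
is the same for all clopen \(A\) with \(A\triangle Y_j\) compact, and it defines a homomorphism \(\PH\to\bz\). The \emph{flux} is \(\chi=(\chi_1,\dots,\chi_d)\). Its image is
\[
\Lambda=\{v\in\bz^d:v_1+\dots+v_d=0\}.
\]
Indeed, for \(i\neq j\), a point of level \(\alpha\) in \(gY_i\cap Y_j\) contributes \(1\) to \(\chi_i\) and \(-1\) to \(\chi_j\), and transitivity on dividing partitions realizes each \(e_j-e_1\). We set \(\GG=\ker\chi\); by \cite[Theorem~4.4]{BCMVVV}, this is the group denoted there by \(\overline{\mathrm F}_{\alpha,d}\). For limit \(\beta\), we set \(\Lambda=0\) and \(\GG=\PH\). In both cases, a homeomorphism that preserves each part of a dividing partition belongs to \(\GG\).

\subsection{Reduction to countable cofinality}

\begin{Lem}\label{lem:gluing}
Consider a family of pairwise-disjoint intervals of the form \((x,y]\) in a compact ordinal. A bijection that restricts to a self-homeomorphism of each interval and fixes all other points is a homeomorphism.
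\end{Lem}

\begin{proof}
The intervals are open and \(0\) is isolated, so consider a point \(z>0\) outside the intervals. Given \(w<z\), replace \(w\) by \(y\) if \(w\) lies in an interval \((x,y]\) of the family. Then still \(w<z\), and \((w,z]\) is invariant. Thus \(z\) has a basis of invariant neighborhoods.
\end{proof}

\begin{Lem}\label{lem:involution}
There is a large involution in \(\GG\) that preserves every block.
\end{Lem}

\begin{proof}
In each block, for every \(\gamma<\beta\) and every odd \(n\in\bn\), exchange the order-isomorphic intervals \((\omega^\gamma\cdot n,\omega^\gamma\cdot(n+1)]\) and \((\omega^\gamma\cdot(n+1),\omega^\gamma\cdot(n+2)]\). Apply Lemma~\ref{lem:gluing} to the unions of these pairs.
\end{proof}

We say that \(\beta\) has \emph{countable cofinality} if it is a successor or has cofinality \(\omega\). The next proposition reduces our theorems to this case. Its proof is a standard closing-off argument; compare \cite{Gheysens} for \(\omega_1\).

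\begin{Prop}\label{prop:reduction}
Suppose that \(\beta\) has uncountable cofinality, and let \(S\subset\GG\) be countable. Then \(S\) lies in a subgroup of \(\GG\) that is an unrestricted direct product of groups \(\GG(\beta',d')\), where each \(\beta'\) has cofinality \(\omega\) and each \(d'\) is \(1\) or \(d\). Moreover, every coordinate of a large element of \(S\) is large.
\end{Prop}

\begin{proof}
Put \(Y(\gamma)=\{1,\dots,d\}\times[0,\omega^\gamma)\). Call a nonzero limit ordinal \(\gamma<\beta\) \emph{good} if the following hold for each \(g\in S\): the set \(Y(\gamma)\) contains every \(gY_j\triangle Y_j\); we have \(gY(\gamma)=Y(\gamma)\); and if \(g\) is large, then its restriction to \(Y(\gamma)\) is a large element of \(\GG(\gamma,d)\). A supremum of good ordinals is good provided it is less than \(\beta\).

Given \(\delta_0<\beta\), choose \(\delta_0<\delta_1<\cdots<\beta\) such that, for every \(g\in S\), the set \(Y(\delta_{n+1})\) contains the sets \(gY_j\triangle Y_j\), the images of the closure of \(Y(\delta_n)\) under \(g^{\pm1}\), and, if \(g\) is large, a point of level \(\delta_n\) moved by \(g\) in each block. This is possible because each step involves only countably many compact subsets of \(Y\). Then \(\sup\delta_n\) is good and has cofinality \(\omega\).

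By recursion, there is a continuous increasing transfinite sequence \((\beta_\xi)\) of good ordinals, cofinal in \(\beta\), such that \(\beta_0\) and all \(\beta_{\xi+1}\) have cofinality \(\omega\). Each \(g\in S\) preserves \(Y(\beta_\xi)\) and its closure, and it does not change the block of any point outside \(Y(\beta_0)\). It therefore fixes each point \((j,\omega^{\beta_\xi})\) and preserves each of the clopen sets
\[
\{1,\dots,d\}\times[0,\omega^{\beta_0}]
\quad\text{and}\quad
\{j\}\times(\omega^{\beta_\xi},\omega^{\beta_{\xi+1}}].
\]
In particular, it fixes all points outside these sets. By Lemma~\ref{lem:gluing}, arbitrary elements of the corresponding groups \(\GG(\beta_0,d)\) and \(\GG(\beta_{\xi+1},1)\) combine to an element of \(\GG\). This gives the product. The last assertion follows from goodness, since deleting a compact set preserves largeness.
\end{proof}

When \(\beta\) has countable cofinality, \(Y\) is the union of an increasing sequence of compact open sets. In this case we fix a nondecreasing sequence \(\gamma_0,\gamma_1,\ldots\) cofinal in \(\beta\), taking \(\gamma_n=\alpha\) if \(\beta=\alpha+1\).

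\section{Arbitrary Cantor--Bendixson degree}

In the first three subsections, we assume that \(\beta\) has countable cofinality. Conditions involving two distinct blocks are vacuous when \(d=1\), and a reader interested only in that case may skip them.

\subsection{Translations}

A \emph{fundamental domain} for a homeomorphism \(t\) is a clopen set \(D\) whose images \(t^nD\), \(n\in\bz\), partition the space. If \(U\) is clopen, \(tU\subset U\), and every orbit meets both \(U\) and its complement, then \(U\ssm tU\) is a fundamental domain.

\begin{Def}
Let \(P\) be a dividing partition. The \emph{crossing sets} of \(g\in\PH\) are the compact open sets
\[
E_{ij}(g,P)=gP_i\cap P_j\qquad(i\neq j).
\]
An element \(t\in\PH\) is a \emph{translation over \(P\)} if it has a large fundamental domain containing all the sets \(E_{ij}(t,P)\).
\end{Def}

\begin{Lem}\label{lem:conjugacy}
Let \(t\) and \(t'\) be translations over \(P\) and \(P'\), respectively, with \(E_{ij}(t,P)\cong E_{ij}(t',P')\) for all \(i\neq j\). If \(\beta=\alpha+1\), assume that \(E_{j1}(t,P)\) contains a point of level \(\alpha\) for each \(j\geq2\). Then \(t'=vtv^{-1}\) for some \(v\in\GG\).
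\end{Lem}

\begin{proof}
Let \(D\) and \(D'\) be the given fundamental domains. For all \(i,j\), put \(D_{ij}=D\cap tP_i\cap P_j\), and define \(D'_{ij}\) likewise. Then \(D_{ij}\cong D'_{ij}\), by hypothesis if \(i\neq j\) and by Lemma~\ref{lem:large} if \(i=j\). Combine these homeomorphisms into \(\psi\colon D\to D'\), and set \(v(t^ny)=(t')^n\psi(y)\) for \(y\in D\). This is a homeomorphism conjugating \(t\) to \(t'\). An orbit of \(t\) can change its part of \(P\) only on the step into \(D\), so for \(y\in D_{ij}\) we have \(t^ny\in P_i\) when \(n<0\) and \(t^ny\in P_j\) when \(n\geq0\). The same holds for \(t'\). Hence \(vP_j=P'_j\), and \(v\in\PH\).

It remains to correct the flux when \(\beta=\alpha+1\). For \(j\geq2\), choose a compact open \(W\subset D_{j1}\) of type \((\alpha,1)\). Let \(s_j\) agree with \(t\) on the clopen set \(\bigcup_{n\in\bz}t^nW\) and with the identity elsewhere. Then \(s_j\) commutes with \(t\) and has flux \(e_j-e_1\). These vectors generate \(\Lambda\), so multiplying \(v\) on the right by a suitable word in the \(s_j\) gives a conjugator in \(\GG\).
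\end{proof}

\subsection{Tsuboi's method}

To outrun a homeomorphism, we need a height function that it changes only slightly. We obtain one by folding an exhaustion of \(Y\) along a recurrent walk in \(\bz\).

\begin{Lem}\label{lem:height}
Let \(f\in\PH\), and let \(C\subset Y\) be compact. There is a partition \((A_n)_{n\in\bz}\) of \(Y\) into large clopen sets such that \(C\subset A_0\) and \(fA_n\subset A_{n-1}\cup A_n\cup A_{n+1}\) for all \(n\).
\end{Lem}

\begin{proof}
Choose compact open sets \(C\subset K_0\subset K_1\subset\cdots\) exhausting \(Y\) such that \(f^{\pm1}K_m\subset K_{m+1}\) and such that, for \(m\geq1\), the set \(S_m=K_m\ssm K_{m-1}\) has a point of level \(\gamma_m\) in each block. Put \(S_0=K_0\). Then \(fS_m\) can meet \(S_{m'}\) only if \(|m-m'|\leq1\). Choose a sequence of integers \(w_0=0,w_1,\dots\), with \(|w_{m+1}-w_m|=1\), that takes every value infinitely often. Let \(A_n\) be the union of the \(S_m\) with \(w_m=n\).
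\end{proof}

\begin{Prop}[Tsuboi's method for ordinals]\label{prop:tsuboi}
For each \(f\in\GG\) there is a tile \(K\), containing a point of level \(\alpha\) if \(\beta=\alpha+1\), with the following property. If \(t\) is a translation over \(Q\), and \(E_{j1}(t,Q)\) contains a copy of \(K\) for each \(j\geq2\), then \(f=t_2t_1^{-1}\) for two \(\GG\)-conjugates \(t_1,t_2\) of \(t\).
\end{Prop}

\begin{proof}
Choose a compact open \(K\subset Y\) that contains all the sets \(fY_i\triangle Y_i\) and satisfies \(K\cap fY_i\cong K\cap Y_i\) for every \(i\). If \(\beta=\alpha+1\), the second requirement holds as soon as \(K\) also has a point of level \(\alpha\) in each block, because \(\chi(f)=0\). If \(\beta\) is a limit, start with the union of the sets \(fY_i\triangle Y_i\), and add in each block a disjoint compact open set containing a point of higher level than any in this union. The added sets then determine the types.

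Let \(t\) be as in the statement, and write \(E_{ij}=E_{ij}(t,Q)\). We first find dividing partitions \(P\) and \(R\) such that
\begin{equation}\label{eq:crossing}
R_i\cap P_j\cong E_{ij}\cong fR_i\cap P_j\qquad(i\neq j).
\end{equation}
For \(i\geq2\), the tile \(E_{i1}\) contains a copy of \(K\cap Y_i\). By Lemma~\ref{lem:room}, we can therefore enlarge \(K\) to a compact open set \(B\) with \(B\cap Y_i\cong E_{i1}\) for all \(i\geq2\). As \(Y_i\) and \(fY_i\) agree outside \(K\), we still have \(B\cap fY_i\cong B\cap Y_i\). Put \(P_1=Y_1\cup B\), and put \(P_j=Y_j\ssm B=fY_j\ssm B\) for \(j\geq2\).

For \(j\geq2\) and \(i\neq j\), choose pairwise-disjoint copies \(W_{ij}\) of \(E_{ij}\) in \(Y_j\ssm(B\cup f^{-1}B)\). Both \(W_{ij}\) and \(fW_{ij}\) lie in \(P_j\). Obtain \(R\) from \((Y_1,\dots,Y_d)\) by transferring each \(W_{ij}\) from the \(j\)-th part to the \(i\)-th. For \(j\geq2\), the two outer terms of \eqref{eq:crossing} are \(W_{ij}\) and \(fW_{ij}\). For \(j=1\), they are \(B\cap Y_i\) and \(B\cap fY_i\). This proves \eqref{eq:crossing}.

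Now apply Lemma~\ref{lem:height} to \(f\), with all the sets \(R_i\cap P_j\) and \(fR_i\cap P_j\), \(i\neq j\), inside \(A_0\). By Lemma~\ref{lem:large}, there is a homeomorphism \(t_1\) with
\[
t_1(A_n\cap P_j)=A_{n+2}\cap R_j
\]
for all \(n\) and \(j\). Since \(t_1P_j=R_j\), it belongs to \(\PH\). Set \(t_2=ft_1\). Both \(t_1\) and \(t_2\) map \(A_n\) into \(\bigcup_{m>n}A_m\). Hence, with \(U=\bigcup_{n\geq0}A_n\), the set \(U\ssm t_kU\) is a fundamental domain for \(t_k\) that contains \(A_0\). The crossing sets of \(t_1\) and \(t_2\) over \(P\) are the outer terms of \eqref{eq:crossing}, which lie in \(A_0\). Thus both maps are translations over \(P\), and both are \(\GG\)-conjugate to \(t\) by Lemma~\ref{lem:conjugacy}.
\end{proof}

\subsection{Products of two conjugates}

The next proposition is the main step. It builds a conjugator by matching each new compact set with a distant set that is moved off itself.

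\begin{Prop}\label{prop:two}
Let \(a,b\in\PH\) be large, and let \(Q\) be a dividing partition. There exists \(u\in\GG\) such that \(t=a\,ubu^{-1}\) is a translation over \(Q\) and
\[
E_{ij}(t,Q)\cong E_{ij}(a,Q)\sqcup E_{ij}(b,Q)\qquad(i\neq j).
\]
\end{Prop}

\begin{proof}
Let \(Z=Y^a\sqcup Y^b\), where each of the two \emph{sides} \(Y^a\) and \(Y^b\) is identified with \(Y\). Let \(g\) act as \(a\) on \(Y^a\) and as \(b\) on \(Y^b\). Write \(\widehat Q_j\) for the union of the sets \(Q_j\) in the two sides, and put \(\widehat E_{ij}=g\widehat Q_i\cap\widehat Q_j\) for \(i\neq j\). We construct an involution \(\iota\) of \(Z\) that exchanges the sides and preserves each \(\widehat Q_j\).

Choose a compact open \(K_1\subset Z\) such that \(K_1\cap gK_1\) contains all the \(\widehat E_{ij}\), and put \(U_1=K_1\). Given compact open sets \(U_n\subset K_n\), choose a compact open \(V_n\) and a homeomorphism \(\iota\colon U_n\to V_n\), switching sides and respecting the \(\widehat Q_j\), such that
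\begin{equation}\label{eq:fresh}
V_n\cap\bigl(K_n\cup gK_n\cup g^{-1}K_n\cup gV_n\bigr)=\varnothing.
\end{equation}
To do this, divide \(U_n\) into \(2d\) pieces according to side and part, and apply Lemma~\ref{lem:room} to each in turn. Each time, avoid \(Y_j\ssm Q_j\), the set \(K_n\), the earlier choices, and their images under \(g^{\pm1}\). Next, choose a compact open \(K_{n+1}\) that contains
\[
L_n=K_n\cup V_n\cup gV_n\cup g^{-1}V_n
\]
as well as a point of level \(\gamma_n\) outside \(L_n\) in each block of \(Y^a\). Put \(U_{n+1}=K_{n+1}\ssm(K_n\cup V_n)\). We make these choices so that the \(K_n\) exhaust \(Z\).

The sets \(U_n\) and \(V_n\) partition \(Z\). Put \(U=\bigcup U_n\) and \(V=\bigcup V_n\), extend \(\iota\colon U\to V\) to an involution of \(Z\), and set \(\vp=g\iota\). The restriction \(u=\iota|_{Y^b}\), viewed as a homeomorphism of \(Y\), preserves \(Q\), so it lies in \(\GG\). The restriction of \(\vp^2\) to \(Y^a\) is \(t=aubu^{-1}\).

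By \eqref{eq:fresh}, we have \(g^{\pm1}V_n\subset U_{n+1}\), and therefore
\[
\vp U_n\subset U_{n+1}\quad\text{and}\quad\vp^{-1}V_n\subset V_{n+1}.
\]
If \(z\in U_n\), then \(\vp^{-n}z\in V\), since \(\vp^{-n}z\in U_m\) would give \(z\in U_{m+n}\). Similarly, \(\vp^nV_n\subset U\). So every \(\vp\)-orbit meets both \(U\) and \(V\), and
\[
F=U\ssm\vp U=U\ssm gV=U\cap gU
\]
is a fundamental domain for \(\vp\). Consequently, \(D=(F\cup\vp F)\cap Y^a\) is a fundamental domain for \(t\). It is large, because \(F\cap U_{n+1}=U_{n+1}\ssm gV_n\) contains \(K_{n+1}\ssm L_n\).

Finally, \(\vp\widehat Q_i\cap\widehat Q_j=\widehat E_{ij}\subset F\), so each \(\vp\)-orbit changes its part at most once. It follows that
\[
E_{ij}(t,Q)=(\widehat E_{ij}\cap Y^a)\sqcup\vp(\widehat E_{ij}\cap Y^b).
\]
This set lies in \(D\) and has the required homeomorphism type.
\end{proof}

When \(d>1\), we need a partition to which both propositions apply.

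\begin{Lem}\label{lem:partition}
Let \(h\in\GG\) be large, and let \(K\) be a tile. There is a dividing partition \(Q\) such that \(E_{j1}(h,Q)\) contains a copy of \(K\) for each \(j\geq2\), and \(E_{ij}(h,Q)\cong E_{ji}(h,Q)\) for all \(i\neq j\).
\end{Lem}

\begin{proof}
Let \(C\) be the union of the sets \(hY_j\triangle Y_j\), and put \(R_j=Y_j\ssm C=hY_j\ssm C\). Enlarge \(K\) so that it has a point of level \(\alpha\) if \(\beta=\alpha+1\), and a point of higher level than any in the sets \(hR_j\triangle R_j\) if \(\beta\) is a limit. For \(j\geq2\), choose a copy \(V_j\) of \(K\) in \(Y_j\ssm(C\cup hC\cup h^{-1}C)\) with \(V_j\cap hV_j=\varnothing\). Then \(V_j\) and \(hV_j\) both lie in \(R_j\cap hR_j\). Put \(Q_j=R_j\ssm V_j\) for \(j\geq2\), and let \(Q_1\) be the rest of \(Y\).

For distinct \(i,j\geq2\), the set \(E_{ij}(h,Q)\) lies in \(hY_i\cap hY_j\), so it is empty. The remaining crossing sets are
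\[
E_{j1}(h,Q)=(hR_j\ssm R_j)\sqcup V_j
\quad\text{and}\quad
E_{1j}(h,Q)=(R_j\ssm hR_j)\sqcup hV_j.
\]
For successor \(\beta\), these have the same type because \(\chi_j(h)=0\). For limit \(\beta\), both have the type of \(K\).
\end{proof}

\subsection{Normal generation and commutators}

We now allow any \(\beta\geq1\).

\begin{Thm}\label{thm:four}
For \(h\in\GG(\beta,d)\), the following are equivalent:
\begin{enumerate}[(i)]
\item \(h\) normally generates \(\GG(\beta,d)\).
\item Every element of \(\GG(\beta,d)\) is a product of four conjugates of \(h\).
\item \(h\) is large.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (ii) implies (i). An element that is not large lies in some \(N_j\), which is a proper normal subgroup by Lemma~\ref{lem:involution}. So (i) implies (iii).

Assume (iii), and let \(f\in\GG\). By applying Proposition~\ref{prop:reduction} to \(\{f,h\}\) and working in each coordinate, we may assume that \(\beta\) has countable cofinality. Take \(K\) from Proposition~\ref{prop:tsuboi} and then \(Q\) from Lemma~\ref{lem:partition}. Proposition~\ref{prop:two} gives a translation \(t=h\,uhu^{-1}\) over \(Q\) such that each \(E_{j1}(t,Q)\) contains a copy of \(K\) and \(E_{ij}(t,Q)\cong E_{ji}(t,Q)\). By Proposition~\ref{prop:tsuboi}, we have \(f=t_2t_1^{-1}\), where \(t_1\) and \(t_2\) are conjugate to \(t\) in \(\GG\).

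If \(D\) is the fundamental domain given for \(t\), then \(t^{-1}D\) is a large fundamental domain for \(t^{-1}\), and it contains \(E_{ij}(t^{-1},Q)=t^{-1}E_{ji}(t,Q)\). Lemma~\ref{lem:conjugacy} shows that \(t^{-1}\) is conjugate to \(t\) in \(\GG\). Thus \(f\) is a product of two conjugates of \(t\), and hence of four conjugates of \(h\).
\end{proof}

\begin{Thm}\label{thm:ore}
Every element of \(\GG(\beta,d)\) is a commutator of two elements of \(\GG(\beta,d)\).
\end{Thm}

\begin{proof}
Let \(f\in\GG\). Again we may assume that \(\beta\) has countable cofinality. The preceding proof, applied with any large \(h\in\GG\), gives \(f=t_2t_1^{-1}\) with \(t_1\in\GG\) and \(t_2=vt_1v^{-1}\) for some \(v\in\GG\). So \(f=[v,t_1]\).
\end{proof}

\subsection{Sharpness}

For \(\beta=1\), the obstruction in the next proof is due to Moran \cite{MoranInvolution}. For \(\beta\geq2\), the obstruction is topological.

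\begin{Thm}\label{thm:sharp}
Each group \(\GG(\beta,d)\) has a normal generator \(h\) for which the \(h\)-width is exactly four. If \(\beta\geq2\), every normal generator of order two has this property.
\end{Thm}

\begin{proof}
First let \(\beta\geq2\). By Lemma~\ref{lem:involution} and Theorem~\ref{thm:four}, it suffices to find \(f\in\GG\) that cannot be written as \(s_1s_2s_3\) with \(s_i\in\GG\) and \(s_i^2=1\). In the first block, put \(x_n=n\) for \(n\geq0\) and \(x_{-n}=\omega\cdot n+1\) for \(n\geq1\). These isolated points converge to \(\omega\) in one direction and to \(\omega^2\) in the other. Let \(f\in\GG\) send \(x_n\) to \(x_{n+1}\) and fix all other points.

Suppose that \(f=s_1s_2s_3\) as above. Since \(f\) fixes every point of level one, the group \(\Gamma=\langle s_1,s_2,s_3\rangle\) acts on these points through a quotient of \((\bz/2\bz)^2\). So the orbit \(O=\Gamma\omega\) is finite. Choose a compact open \(W\supset O\) whose other points are isolated and which contains \(x_n\) exactly when \(n\geq0\). For \(g\in\Gamma\), the compact set \(gW\triangle W\) consists of isolated points, so it is finite. As for the flux, the map
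\[
g\longmapsto|gW\ssm W|-|W\ssm gW|
\]
is a homomorphism \(\Gamma\to\bz\). It vanishes on each \(s_i\) and takes the value \(-1\) on \(f\), a contradiction.

Now let \(\beta=1\), so that \(Y\) is discrete. Let \(h\) be an involution of \(Y\) that preserves the blocks and has no fixed point, and let \(f\) be a \(3\)-cycle in one block. If \(s_1,s_2\) are conjugates of \(h\) and \(p=s_1s_2\), then \(s_2\) conjugates \(p\) to \(p^{-1}\), so it permutes the cycles of \(p\) of each length. It preserves none of them: if \(s_2x=p^nx\), then \(x\) is fixed by \(p^{-n}s_2\), which is conjugate to \(s_1\) or \(s_2\). Hence \(p\) cannot have exactly one cycle of length greater than two. But \(f\) has exactly one, and so does \(fs_3\) for every conjugate \(s_3\) of \(h\): its length is three if \(s_3\) exchanges two points moved by \(f\), and six otherwise. So \(f\) is not a product of two or three conjugates of \(h\). It is also neither trivial nor an involution.
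\end{proof}

\section{Cantor--Bendixson degree one}

In this section \(d=1\), so that \(Y=\omega^\beta\) and \(\GG=\Homeo(Y)\).

\subsection{Three conjugates}

The model for the next proof is the tiling of the plane by equilateral triangles, built one layer at a time. The vertices of the graphs below correspond to triangles, and the hypothesis on squares allows at least six triangles around each new corner.

\begin{Prop}\label{prop:triangle}
Suppose that \(\beta\) has countable cofinality. If \(g_0,g_1,g_2\in\GG\) have large squares, then they have conjugates \(g_0',g_1',g_2'\) with \(g_0'g_1'g_2'=1\).
\end{Prop}

\begin{proof}
Indices and colors lie in \(\bz/3\bz\), and \(i,j,k\) always denote distinct indices. Let \(M_i\) be the graph on the space \(Y\times\{+,-\}\) in which \((y,-)\) is joined to \((y,+)\) by an edge of color \(i+2\) and to \((g_iy,+)\) by an edge of color \(i+1\). Each vertex has one edge of each color \(k\neq i\), and passing to the \(k\)-neighbor is a homeomorphism. A \emph{path} will always have alternating colors, but it may repeat vertices.

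A \emph{gap} of \(S\subset M_i\) is a path of length two or three whose endpoints lie in \(S\) and whose other vertices do not. Call \(S\) \emph{convex} if it has no gaps. Every compact open \(S\) lies in a convex compact open set, obtained by adding the interior vertices of all its gaps. Indeed, both neighbors of an added vertex lie in the enlarged set, so a gap of the enlarged set would be a gap of \(S\).

A \emph{patch} is a graph with colored edges on a compact space \(Z\), together with homeomorphisms \(\vp_i\) from \(Z\) onto convex compact open subsets of the three \(M_i\), such that:
\begin{itemize}
\item the three images of a vertex have the same sign, and
\item for \(k\neq i\), two vertices are joined by a \(k\)-edge if and only if their images under \(\vp_i\) are.
\end{itemize}
We claim that each patch \(Z\) extends to a patch \(Z'\) whose images contain prescribed compact subsets of the \(M_i\).

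\emph{Step 1: the graph \(Z'\).}
Choose a convex compact open \(B_i\subset M_i\) containing the prescribed set, \(\vp_i(Z)\), and all neighbors of \(\vp_i(Z)\). Form \(Z'\) from \(B_0\sqcup B_1\sqcup B_2\) by two kinds of identification. First, identify the three images of each \(z\in Z\). Second, whenever \(z\in Z\) has no \(k\)-edge in \(Z\), identify the \(k\)-neighbors of \(\vp_i(z)\) and \(\vp_j(z)\); these lie outside the images of \(Z\). As those images have no gaps of length two, no vertex takes part in two identifications of the second kind. All the identifications are homeomorphisms between compact open sets, so each \(B_i\) embeds as a clopen subset of the compact Hausdorff space \(Z'\).

Join two points of \(Z'\) by a \(k\)-edge if they are so joined in \(B_i\) or in \(B_j\). By construction, every point of \(B_i\cap B_j\) has a \(k\)-neighbor in both \(B_i\) and \(B_j\), and these are the same point of \(Z'\). If the point is not in \(Z\), then this neighbor is in \(Z\). In particular, an edge of color \(j\) or \(k\) with an endpoint in \(B_i\) is an edge of \(B_i\).

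\emph{Step 2: the complement of \(B_i\).}
Fix \(i\), and consider \(O=Z'\ssm B_i\) with its edges of colors \(j\) and \(k\). By Step 1, no edge of these colors joins \(O\) to \(B_i\). The \(k\)-edges in \(O\) come from \(B_j\), and the \(j\)-edges come from \(B_k\). So a vertex of \(O\) has at most one edge of each color, and a vertex with both lies in \((B_j\cap B_k)\ssm Z\). Such a vertex is joined to \(Z\) by an \(i\)-edge in both \(B_j\) and \(B_k\). Two such vertices cannot be adjacent in \(O\), as this would give a gap of length three for \(\vp_j(Z)\) or \(\vp_k(Z)\). Thus each component of \(O\) is a single vertex, a single edge, or a path with three distinct vertices. Define its \emph{center} to be the only vertex, the positive vertex, or the middle vertex, respectively. The positive centers and the negative centers form two clopen subsets of \(O\), and both are tiles.

\emph{Step 3: extending \(\vp_i\).}
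On \(B_i\), let \(\vp_i\) be the inclusion into \(M_i\). Map the centers homeomorphically, preserving signs, onto a compact open set
\[
E=(V_+\times\{+\})\cup(V_-\times\{-\})\subset M_i\ssm B_i
\]
with the following property:
\begin{equation}\label{eq:sparse}
\text{no path of length \(1,\dots,5\) starts in \(E\) and ends in \(E\cup B_i\).}
\end{equation}
Lemma~\ref{lem:room} provides such a set. Indeed, the vertices within distance five of a compact set form a compact set, so we can choose \(V_+\times\{+\}\) far from \(B_i\) and then \(V_-\times\{-\}\) far from both. A path of length \(1,\dots,5\) between vertices of the same sign has length two or four, and it changes the first coordinate by \(g_i^{\pm1}\) or \(g_i^{\pm2}\). We exclude these paths by making \(V\), \(g_iV\), and \(g_i^2V\) pairwise disjoint for \(V=V_+\) and for \(V=V_-\).

Extend \(\vp_i\) to \(O\) by sending a neighbor of a center \(c\) to the neighbor of \(\vp_i(c)\) along the edge of the same color. By \eqref{eq:sparse}, the map \(\vp_i\colon Z'\to M_i\) is injective, so it is a homeomorphism onto a compact open set. Suppose that its image has a gap, or contains an edge that does not come from \(Z'\). Since \(B_i\) is convex and its edges come from \(Z'\), this gap or edge has an endpoint in \(\vp_i(O)\). At each such endpoint that is not already in \(E\), prolong it by the edge leading to the image of the center. The colors still alternate, because the added edges come from \(Z'\) and the original ones do not. The resulting path violates \eqref{eq:sparse}. Carrying this out for each \(i\) proves the claim.

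Starting with the empty patch, we obtain an increasing sequence of patches whose images exhaust the \(M_i\). On their union \(Z_\infty\), each \(\vp_i\) is a bijection onto \(M_i\), and each \(\vp_i\vp_0^{-1}\) is a sign-preserving homeomorphism. Let \(r_k\) be the involution of \(Z_\infty\) sending a vertex to its \(k\)-neighbor, and identify the positive vertices with \(Y\) through \(\vp_0\). On the positive vertices, \(g_i'=r_{i+1}r_{i+2}\) is conjugate to \(g_i\) by \(\vp_i\vp_0^{-1}\), and
\[
g_0'g_1'g_2'=(r_1r_2)(r_2r_0)(r_0r_1)=1.\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:three}
Let \(\beta\geq1\), and let \(h\) be a normal generator of \(\HH(\beta,1)\). Every normal generator is a product of three conjugates of \(h\). If \(h^2\) is a normal generator, then every element of \(\HH(\beta,1)\) is a product of three conjugates of \(h\).
\end{Thm}

\begin{proof}
By Theorem~\ref{thm:four}, the normal generators are the large elements. Let \(f\) be the element to be factored. Applying Proposition~\ref{prop:reduction} to \(\{f,h,h^2\}\), we may assume that \(\beta\) has countable cofinality.

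If \(f\) is large, Proposition~\ref{prop:two} gives conjugates \(h_1,h_2\) of \(h\) such that \(fh_1^{-1}\) and \(hh_2\) are translations. These translations are conjugate by Lemma~\ref{lem:conjugacy}, so \(f\) is a product of three conjugates of \(h\).

If \(f\) is not large and \(h^2\) is, then \((f^{-1}h)^2\) agrees with \(h^2\) modulo \(N_1\), so it is large. Apply Proposition~\ref{prop:triangle} to \(f^{-1}h\), \(h\), and \(h\). After conjugating the resulting relation, we have \(f^{-1}hh_1h_2=1\) for some conjugates \(h_1,h_2\) of \(h\).
\end{proof}

\subsection{Strong distortion}\label{sec:distortion}

A group is \emph{strongly distorted} \cite{CalegariFreedman} if there are \(m\in\bn\) and a sequence \((\ell_n)\) in \(\bn\) such that, for any sequence \((f_n)\) in the group, some set \(S\) of at most \(m\) elements satisfies \(f_n\in S^{\ell_n}\) for all \(n\). Given Lemma~\ref{lem:large} and Proposition~\ref{prop:reduction}, the proof of \cite[Theorem~3.14]{BCMVVV} extends to all \(\beta\). It combines Galvin's lemma \cite{Galvin} with \cite[Construction~2.3]{LeRouxMann}, and we give the details.

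\begin{Thm}\label{thm:distortion}
For every \(\beta\geq1\), the group \(\HH(\beta,1)\) is strongly distorted.
\end{Thm}

\begin{proof}
We find group words \(w_n\) in four letters, independent of \(\beta\), such that for every sequence \((f_n)_{n\in\bn}\) the equations \(f_n=w_n(\sigma,\tau,\psi,\theta)\) have a simultaneous solution. This property implies strong distortion and passes to direct products. By Proposition~\ref{prop:reduction}, we may assume that \(\beta\) has countable cofinality. Lemmas~\ref{lem:large} and~\ref{lem:height} then give \(Y\cong I\times Y\) for every nonempty countable discrete space \(I\).

Partition \(Y\) into large clopen sets \(A,B,C\), and let \(F_A\) and \(F_B\) be the pointwise stabilizers of \(A\) and \(B\). For \(f\in\GG\), one of \(C\ssm fA\) and \(C\ssm fB\) is large, since their union is \(C\). Suppose that it is the first, and split it into large clopen sets \(C_1,C_2\). Choose \(p\in F_A\) with \(pC_1=B\). Then \(pfA\) lies in \(A\cup C\), and its complement there contains the large set \(pC_2\). So some \(q\in F_B\) satisfies \(qpf\in F_A\), whence \(f\in F_AF_BF_A\). In the other case, \(f\in F_BF_AF_B\). Let \(\theta\) be an involution exchanging \(A\) and \(B\). We can then write
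\[
f_n=g_{4n-3}\,(\theta g_{4n-2}\theta)\,g_{4n-1}\,(\theta g_{4n}\theta)
\]
with all \(g_k\) in \(F_A\).

Identify \(Y\) with \(\bz^2\times(B\cup C)\) so that \(B\cup C\) is the fiber over the origin. Let \(\tau(k,m,y)=(k+1,m,y)\). Let \(\sigma(0,m,y)=(0,m+1,y)\), and let \(\psi(k,m,y)=(k,m,g_ky)\) for \(k\geq1\) and \(m\geq0\), both maps being the identity elsewhere. Then \(g_k=[\tau^{-k}\psi\tau^k,\sigma]\), and substituting gives the words \(w_n\).
\end{proof}

\section{Cantor--Bendixson degree greater than one}

Let \(d\geq2\). Permuting the blocks gives \(\HH=\PH\rtimes\Sym(d)\), and hence \(\HH/\GG\cong\Lambda\rtimes\Sym(d)\), where \(\Sym(d)\) permutes the coordinates of \(\Lambda\). The \emph{normal rank} of a group is the least size of a set whose conjugates generate it.

\begin{Thm}[Abelianization and normal rank]\label{thm:abelianization}
Let \(\beta\geq1\) and \(d\geq2\).
\begin{enumerate}[(1)]
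\item If \(\beta\) is a successor, then \(\PH(\beta,d)\) has abelianization \(\bz^{d-1}\) and normal rank \(d-1\). Otherwise, it is perfect and has normal rank one.
\item If \(\beta\) is a successor and \(d=2\), then \(\HH(\beta,d)\) has abelianization \((\bz/2\bz)^2\) and normal rank two. Otherwise, it has abelianization \(\bz/2\bz\) and normal rank one.
\end{enumerate}
\end{Thm}

\begin{proof}
As \(\GG\) is perfect by Theorem~\ref{thm:ore}, the two abelianizations are \(\Lambda\) and \(\overline\Lambda\times\bz/2\bz\), where \(\overline\Lambda\) is the largest quotient of \(\Lambda\) on which \(\Sym(d)\) acts trivially. For limit \(\beta\), we have \(\overline\Lambda=0\). For successor \(\beta\), the group \(\overline\Lambda\) is generated by the common image \(x\) of the vectors \(e_i-e_j\). If \(d=2\), the action is by sign, so \(\overline\Lambda=\bz/2\bz\). If \(d\geq3\), the identity \(e_1-e_3=(e_1-e_2)+(e_2-e_3)\) gives \(x=2x\), so \(\overline\Lambda=0\). This yields the abelianizations and the lower bounds on normal rank.

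For limit \(\beta\), the upper bound in (1) follows from Theorem~\ref{thm:four}. For \(\beta=\alpha+1\), lift to \(\PH\) a basis of \(\Lambda\) containing \((1-d,1,\dots,1)\), and let \(h\) be the lift of this vector. Then \(h\) is large: if it moved only finitely many points of level \(\alpha\) in \(Y_j\), then computing \(\chi_j(h)\) with a subset of \(Y_j\) that omits them would give zero. By Proposition~\ref{prop:two}, some element \(h\,uh^{-1}u^{-1}\) of \(\GG\) is a translation, and so is large. By Theorem~\ref{thm:four}, the normal closure of the lifts contains \(\GG\), and it is therefore \(\PH\).

For (2), let \(s\in\Sym(d)\) exchange the first two blocks, and let \(N\) be its normal closure in \(\HH\). If \(a\) and \(b\) are the identity outside \(Y_1\), then \([a,b]=[[a,s],b]\in N\). By Theorem~\ref{thm:ore}, the group \(N\) contains \(\Homeo(Y_1)\), and hence every homeomorphism preserving all the blocks. Lemma~\ref{lem:involution} and Theorem~\ref{thm:four} give \(\GG\subset N\). Thus \(\HH/N\cong\overline\Lambda\), which yields the upper bounds.
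\end{proof}

\begin{Rem}\label{rem:correction}
For \(\beta=1\) and \(d\geq3\), part (2) differs from \cite[Theorems~4.10 and~4.11]{BCMVVV}. The computation there uses the basis \(v_i=e_i-e_d\) of \(\Lambda\). The transposition of \(d-1\) and \(d\) sends \(v_i\) to \(v_i-v_{d-1}\) for \(i<d-1\), and this relation is missing from the presentation used there.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Bertram}
E.~A. Bertram, \emph{On a theorem of Schreier and Ulam for countable permutations}, J. Algebra \textbf{24} (1973), 316--322.

\bibitem{BCMVVV}
M.~Bhat, R.~Chen, A.~Mamun, A.~Verbanac, E.~Vergo, and N.~G. Vlamis, \emph{Algebraic and geometric properties of homeomorphism groups of ordinals}, arXiv:2412.17103.

\bibitem{BhatVlamis}
M.~Bhat and N.~G. Vlamis, \emph{Orientation-preserving homeomorphisms of Euclidean space are commutators}, arXiv:2311.00229.

\bibitem{CalegariFreedman}
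D.~Calegari and M.~H. Freedman, \emph{Distortion in transformation groups}, with an appendix by Y.~de Cornulier, Geom. Topol. \textbf{10} (2006), 267--293.

\bibitem{DHL}
G.~Domat, H.~Hoganson, and R.~A. Lyman, \emph{Coarse geometry of homeomorphism groups: Classifying countable Stone spaces}, arXiv:2607.01196.

\bibitem{Droste}
M.~Droste, \emph{Cubes of conjugacy classes covering the infinite symmetric group}, Trans. Amer. Math. Soc. \textbf{288} (1985), 381--393.

\bibitem{DrosteGobel}
M.~Droste and R.~G\"obel, \emph{Products of conjugate permutations}, Pacific J. Math. \textbf{94} (1981), 47--60.

\bibitem{Galvin}
F.~Galvin, \emph{Generating countable sets of permutations}, J. London Math. Soc. (2) \textbf{51} (1995), 230--242.

\bibitem{Gheysens}
M.~Gheysens, \emph{The homeomorphism group of the first uncountable ordinal}, arXiv:1911.09088.

\bibitem{LeRouxMann}
F.~Le Roux and K.~Mann, \emph{Strong distortion in transformation groups}, Bull. Lond. Math. Soc. \textbf{50} (2018), 46--62.

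\bibitem{MoranPlanar}
G.~Moran, \emph{Of planar Eulerian graphs and permutations}, Trans. Amer. Math. Soc. \textbf{287} (1985), 323--341.

\bibitem{MoranInvolution}
G.~Moran, \emph{Products of involution classes in infinite symmetric groups}, Trans. Amer. Math. Soc. \textbf{307} (1988), 745--762.

\bibitem{Ore}
O.~Ore, \emph{Some remarks on commutators}, Proc. Amer. Math. Soc. \textbf{2} (1951), 307--314.

\bibitem{Tsuboi}
T.~Tsuboi, \emph{Homeomorphism groups of commutator width one}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1839--1847.

\end{thebibliography}

\end{document}
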